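\documentclass[11pt,reqno,oneside]{amsart}
\usepackage{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\begin{document}

\title[Smoothing for Leibenson's equation on graphs]{A short proof of the smoothing estimate for Leibenson's equation on graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the sharp $\ell^r$-$\ell^\infty$ estimate of S\"urig and Zhao for the equation
$$
\partial_t u=\Delta_p u^q
$$
on an infinite graph with a \textit{Faber--Krahn inequality}. The solution is truncated at a level that rises linearly in time, and one differential inequality shows that the truncation vanishes in finite time. This replaces the two nested iterations of the known proof and treats all $q>0$ at once. The argument also covers signed solutions and a larger range of $p$ and $q$. From it we deduce the accompanying bound on the propagation of mass.
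\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}\label{sec:introduction}

The Leibenson equation $\partial_t u=\Delta_p u^q$, with $p>1$ and $q>0$, contains the heat, porous medium and parabolic $p$-Laplace equations as special cases. Its solutions obey \emph{smoothing estimates}, which bound the supremum at time $t$ by an integral norm of the initial data. See \cite{Vazquez,Porzio} for the Euclidean theory, and \cite{Surig} for manifolds with a Sobolev inequality, where the proof goes through a logarithmic Sobolev inequality.

On graphs, the link between Faber--Krahn inequalities and decay in the linear case is studied in \cite{CG}. Andreucci and Tedeev \cite{AT} obtained sharp supremum and propagation bounds under a Faber--Krahn inequality for $q=1$ and $p>2$. S\"urig and Zhao \cite{SZ} extended both bounds to $q(p-1)>1$. For $p=2$, related estimates under a Sobolev inequality appear in \cite{BHSW}.

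The aim of this paper is a simpler proof of the smoothing estimate \cite[Theorem~1.7]{SZ}, and we work in the setting of that paper. Let $G=(V,E,\omega)$ be an infinite, connected, locally finite graph with symmetric weights $\omega_{xy}$, positive on edges and zero otherwise. Put
$$
\mu(x)=\sum_{y\in V}\omega_{xy},\qquad \mu_V(U)=\sum_{x\in U}\mu(x),\qquad \nabla_{xy}f=f(y)-f(x),
$$
and suppose that $\inf_V\mu>0$. The $\ell^r$-norms are taken with respect to $\mu$. The ball of radius $R$ about a fixed vertex $x_0$, in the graph distance $d$, is denoted by $B_R$. Powers of real numbers are signed: $z^s=|z|^{s-1}z$. We study the problem
\begin{equation}\label{eq:main}
\partial_t u(x,t)=\Delta_pu^q(x,t):=\frac1{\mu(x)}\sum_{y\in V}(\nabla_{xy}u^q)^{p-1}\omega_{xy},
\qquad u(\cdot,0)=u_0 .
\end{equation}

\begin{definition}
Let $r\ge1$ and $0<T\le\infty$. A function $u\in L^\infty([0,T);\ell^r(V))$ is a \emph{solution} if each $u(x,\cdot)$ belongs to $C^1([0,T))$ and \eqref{eq:main} holds at every point.
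\end{definition}

\begin{definition}
The graph $G$ satisfies the \emph{Faber--Krahn inequality} with a function $\Lambda_p:(0,\infty)\to(0,\infty)$ if
\begin{equation}\label{eq:FK}
\Lambda_p(\mu_V(U))\sum_{x\in V}|f(x)|^p\mu(x)\le\sum_{x,y\in V}|\nabla_{xy}f|^p\omega_{xy}
\end{equation}
whenever $f$ is supported in a finite nonempty set $U$.
\end{definition}

Throughout, $\Lambda_p$ is continuous and, for some $N>0$,
\begin{equation}\label{eq:N}
\Lambda_p(z/\kappa)\ge\kappa^{p/N}\Lambda_p(z)\qquad\text{for all }z>0,\ \kappa\ge1 .
\end{equation}
This is the first of the two monotonicity conditions on $\Lambda_p$ in \cite{SZ}. The second is not needed here. Set
$$
\delta=q(p-1)-1,\qquad \gamma=\delta+\frac{pr}{N},\qquad \psi_r(s)=s^{\delta/r}\Lambda_p(s^{-1}).
$$
By \eqref{eq:N}, $\psi_r(\kappa s)\ge\kappa^{\gamma/r}\psi_r(s)$ for $\kappa\ge1$. So if $\gamma>0$, then $\psi_r$ is an increasing bijection of $(0,\infty)$, whose inverse we call $\varphi_r$.

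\begin{theorem}\label{thm:smoothing}
Suppose that $G$ satisfies \eqref{eq:FK}, that $r\ge1$, and that $\gamma>0$, which holds in particular when $q(p-1)>1$. Let $u\in L^\infty([0,T);\ell^r(V))$ be a solution of \eqref{eq:main} with $u_0\not\equiv0$. Then for $0<t<T$,
\begin{equation}\label{eq:smoothing}
\|u(t)\|_{\ell^\infty(V)}\le CK(t),\qquad\text{where}\quad
K(t):=\|u_0\|_{\ell^r(V)}\,\varphi_r\Bigl(t^{-1}\|u_0\|_{\ell^r(V)}^{-\delta}\Bigr)^{1/r}
\end{equation}
and $C$ depends only on $p,q,r$ and $N$.
\end{theorem}

The theorem of S\"urig and Zhao is the case $\delta>0$, $u_0\ge0$, up to the following misprint.

\begin{remark}
The statement in \cite{SZ} has $\|u_0\|_{\ell^r(V)}^{-\delta/r}$ inside $\varphi_r$. The proof there gives $(\|u_0\|_{\ell^r(V)}^r)^{-\delta/r}$, as in \eqref{eq:smoothing}. The two agree for $r=1$, and \eqref{eq:smoothing} implies the printed bound when $\|u_0\|_{\ell^r(V)}\ge1$. For $r>1$ the printed bound fails for small data. Indeed, applied to the solution $\varepsilon u(x,\varepsilon^\delta\,\cdot)$ at time $\varepsilon^{-\delta}t$, it gives
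$$
\|u(t)\|_{\ell^\infty(V)}\le C\|u_0\|_{\ell^r(V)}\,\varphi_r\Bigl(\varepsilon^{\delta-\delta/r}\,t^{-1}\|u_0\|_{\ell^r(V)}^{-\delta/r}\Bigr)^{1/r}\longrightarrow0\quad\text{as }\varepsilon\to0 ,
$$
which would force every solution to vanish.
\end{remark}

Sharpness comes from a bound on the propagation of mass. The next statement contains \cite[Theorem~1.8]{SZ}.

\begin{theorem}\label{thm:propagation}
In Theorem~\ref{thm:smoothing} let $r=1$, $q(p-1)>1$ and $u_0\ge0$, and put $\rho(t)=(tK(t)^\delta)^{1/p}$. There is a constant $c=c(p,q,N)$ such that, for all $R>0$ and $0<t<T$,
\begin{equation}\label{eq:propagation}
\|u(t)\|_{\ell^1(B_R)}\ge\|u_0\|_{\ell^1(B_{R/2})}-\frac{c\rho(t)}{R}\,\|u_0\|_{\ell^1(V)} .
\end{equation}
In particular, if $u_0$ is supported in $B_{R_0}$ and $0<\varepsilon<1$, then $\|u(t)\|_{\ell^1(B_R)}\ge(1-\varepsilon)\|u_0\|_{\ell^1(V)}$ for $R\ge\max\{c\rho(t)/\varepsilon,\,2R_0\}$.
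\end{theorem}

\begin{example}\label{ex:Cayley}
On a Cayley graph with $\mu_V(B_R)\asymp(1+R)^N$, inequality \eqref{eq:FK} holds with $\Lambda_p(z)$ a multiple of $z^{-p/N}$; see \cite{CSC} and \cite[Appendix~A]{SZ}. Let $\delta>0$, $r=1$ and $T=\infty$, and let $u_0\ge0$ be nonzero. Then $K(t)$ is a multiple of $t^{-N/(N\delta+p)}$ and $\rho(t)$ is a multiple of $t^{1/(N\delta+p)}$. By \eqref{eq:propagation}, for large $t$ at least half of the initial mass lies in the ball of radius $4c\rho(t)$. Hence $\|u(t)\|_{\ell^\infty(V)}\asymp t^{-N/(N\delta+p)}$ as $t\to\infty$.
\end{example}

The proof of the smoothing estimate in \cite{SZ} starts from a Caccioppoli inequality with cutoffs in space and time. One iteration absorbs the gradient term, and a second, of De Giorgi type, shrinks the level sets. This is carried out for $q\ge1$ and again for $q<1$.

We only estimate the time in which an upper bound $u\le3$ improves to $u\le2$. Scaling and a geometric series then give the theorem. For values of $u$ in $[1,3]$, the exponent $q$ affects nothing but a constant. To obtain the improvement, we let the level $h$ in $(u-h)_+$ rise from $1$ to $2$ at constant speed. This motion acts as an absorption term, which together with the diffusion makes the truncation vanish in finite time.

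The ingredients have precedents. Continuous substitutes for De Giorgi's iteration were given by Tilli \cite{Tilli} for elliptic equations and by Perthame and Vasseur \cite{PV} for parabolic ones; the latter is the closest in spirit to our argument. Time-dependent levels are also used for nonlocal equations, for instance in \cite{CN}. Extinction by absorption is a standard application of the energy method \cite{ADS}. The passage from \eqref{eq:FK} to the Nash-type inequality \eqref{eq:Nash} below adapts an argument of Grigor'yan \cite{Grigoryan}. The proof of Theorem~\ref{thm:propagation} is a streamlined form of the flux estimate in \cite{AT,SZ}. No result from these works is used in the proofs of the two theorems.

The paper is organized as follows. Section~\ref{sec:energy} contains an energy identity for truncations. Theorems~\ref{thm:smoothing} and~\ref{thm:propagation} are proved in Section~\ref{sec:smoothing}.

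\section{An Energy Identity}\label{sec:energy}

Since $(\nabla_{xy}u^q)^{p-1}\omega_{xy}$ is antisymmetric in $x$ and $y$, every finitely supported $f$ satisfies Green's formula
\begin{equation}\label{eq:Green}
\sum_{x\in V}f\,\Delta_pu^q\,\mu=-\frac12\sum_{x,y\in V}(\nabla_{xy}u^q)^{p-1}\,\nabla_{xy}f\;\omega_{xy}.
\end{equation}

\begin{lemma}\label{lem:energy}
Let $u\in L^\infty([0,T);\ell^r(V))$ be a solution of \eqref{eq:main}, let $h\in C^1([0,T))$ be positive, and let $\lambda>1$. Then $v(x,t)=(u(x,t)-h(t))_+$ has finite support for each $t$, and
\begin{equation}\label{eq:energy}
\frac1\lambda\frac{d}{dt}\sum_{x\in V}v^\lambda\mu
=-h'\sum_{x\in V}v^{\lambda-1}\mu-\frac12\sum_{x,y\in V}(\nabla_{xy}u^q)^{p-1}\,\nabla_{xy}v^{\lambda-1}\,\omega_{xy}.
\end{equation}
Moreover, $\sup_V u_\pm(t)$ and $\|u_\pm(t)\|_{\ell^r(V)}$ are nonincreasing in $t$.
\end{lemma}

\begin{proof}
By Fatou's lemma, the essential bound on $\|u(t)\|_{\ell^r(V)}$ holds at every $t$. As $\inf_V\mu>0$, the function $u$ is bounded and the sets $\{u(t)>k\}$, $k>0$, are finite. By \eqref{eq:main}, $\partial_tu$ is bounded as well. Let $I\subset[0,T)$ be a compact interval and $k=\frac12\min_Ih$. There are then finitely many times $t_i$ such that each $u(t)$, $t\in I$, is uniformly within $k$ of some $u(t_i)$. Hence for all $t\in I$ the support of $v(t)$ lies in the finite set $\bigcup_i\{u(t_i)>k\}$. We may therefore differentiate term by term, and \eqref{eq:Green} with $f=v^{\lambda-1}$ gives \eqref{eq:energy}.

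Each term of the last sum in \eqref{eq:energy} is nonnegative, because $u^q$ and $v^{\lambda-1}$ are nondecreasing functions of $u$. So for constant $h>0$, the sum $\sum_x(u-h)_+^\lambda\mu$ is nonincreasing. In particular, a bound $u\le h$ persists in time. Letting $\lambda\downarrow r$ and then $h\downarrow0$ shows that $\|u_+(t)\|_{\ell^r(V)}$ is nonincreasing. The same applies to the solution $-u$.
\end{proof}

\section{Smoothing and Propagation of Mass}\label{sec:smoothing}

\subsection{The Smoothing Estimate}

We fix the constants
$$
\beta=2+\frac{N(p+1)}p,\qquad a=4\beta^\beta,\qquad c_0=\Bigl(\min_{1\le z\le3}qz^{q-1}\Bigr)^{p-1}.
$$

\begin{proposition}\label{prop:step}
Suppose that $G$ satisfies \eqref{eq:FK}. Let $u$ be a solution of \eqref{eq:main} with $u_0\le3$ and $\mu_V(\{u_0>1\})\le m$, where $m>0$. Then
$$
u(t)\le2\qquad\text{whenever}\quad t_*:=\frac{4}{c_0\Lambda_p(am)}\le t<T .
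$$
\end{proposition}

\begin{proof}
We may assume that $t_*<T$. By Lemma~\ref{lem:energy}, $u\le3$ at all times, and it suffices to show that $u(t_*)\le2$. Put
$$
h(t)=1+\frac t{t_*},\qquad v=(u-h)_+,\qquad F=\sum_{x\in V}v^2\mu,\qquad D=\sum_{x,y\in V}|\nabla_{xy}v|^p\omega_{xy}.
$$
Then $0\le v\le2$ and $F(0)\le4m$, and we must prove that $F(t_*)=0$.

If $\nabla_{xy}v>0$, then $\nabla_{xy}v$ is the length of the interval $[\max\{u(x),h\},u(y)]\subset[1,3]$, and $\nabla_{xy}u^q$ is at least the integral of $qz^{q-1}$ over this interval. By symmetry, $(\nabla_{xy}u^q)^{p-1}\nabla_{xy}v\ge c_0|\nabla_{xy}v|^p$ for all $x,y$. Thus \eqref{eq:energy} with $\lambda=2$ and the choice of $t_*$ give
\begin{equation}\label{eq:decay}
-t_*F'\ge2\sum_{x\in V}v\mu+\frac{4D}{\Lambda_p(am)} .
\end{equation}

Suppose that $F(t_*)>0$. Since $F$ is nonincreasing, the relation
$$
F=am\,\sigma^\beta
$$
defines a positive $C^1$ function $\sigma$ on $[0,t_*]$, and $\sigma\le1/\beta<1$ by the choice of $a$. Considering the cases $v\le2\sigma$ and $2\sigma<v\le2$, we see that
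\begin{equation}\label{eq:split}
v^2\le2\sigma v+4\sigma^{-p}(v-\sigma)_+^p .
\end{equation}
By Chebyshev's inequality, the support of $(v-\sigma)_+$ has measure at most $F/\sigma^2=am\,\sigma^{\beta-2}$. Also $|\nabla_{xy}(v-\sigma)_+|\le|\nabla_{xy}v|$. Hence \eqref{eq:FK}, \eqref{eq:N} and the choice of $\beta$ yield
$$
\sum_{x\in V}(v-\sigma)_+^p\mu\le\frac{D}{\Lambda_p(am\,\sigma^{\beta-2})}\le\frac{\sigma^{p+1}D}{\Lambda_p(am)} .
$$
Summing \eqref{eq:split} against $\mu$, we obtain
\begin{equation}\label{eq:Nash}
F\le\sigma\Bigl(2\sum_{x\in V}v\mu+\frac{4D}{\Lambda_p(am)}\Bigr).
\end{equation}
By \eqref{eq:decay} and \eqref{eq:Nash}, $F\le-t_*\sigma F'$. Since $F'/F=\beta\sigma'/\sigma$, this says that $\sigma'\le-1/(\beta t_*)$. Therefore $\sigma(t_*)\le\sigma(0)-1/\beta\le0$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:smoothing}]
Let $M=\|u_0\|_{\ell^r(V)}^r$, and for $k>0$ set
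$$
\Theta(k)=\frac1{k^\delta\Lambda_p(Mk^{-r})}=\frac{1}{M^{\delta/r}\,\psi_r(k^r/M)} .
$$
The definition of $K$ and condition \eqref{eq:N} give
\begin{equation}\label{eq:Theta}
\Theta(K(t))=t,\qquad \Theta(\kappa k)\le\kappa^{-\gamma}\Theta(k)\quad\text{for }\kappa\ge1 .
\end{equation}
Put $L=a^{1/r}$ and $b=4L^{-\delta}/c_0$. For $0\le s<T$, the function
$$
(x,\tau)\mapsto(Lk)^{-1}u\bigl(x,s+(Lk)^{-\delta}\tau\bigr)
$$
again solves the equation. By Lemma~\ref{lem:energy} and Chebyshev's inequality, its initial value exceeds $1$ on a set of measure at most $m=M(Lk)^{-r}$. As $am=Mk^{-r}$, Proposition~\ref{prop:step} becomes
\begin{equation}\label{eq:step}
u(s)\le3Lk\quad\Longrightarrow\quad u(s')\le2Lk\quad\text{for }s+b\,\Theta(k)\le s'<T .
\end{equation}

Fix $t\in(0,T)$ and let $k_j=(3/2)^j\kappa K(t)$, so that $2k_{j+1}=3k_j$. By \eqref{eq:Theta}, we can choose $\kappa=\kappa(p,q,r,N)\ge1$ so large that
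$$
\sum_{j\ge0}b\,\Theta(k_j)\le\frac{b\,\kappa^{-\gamma}}{1-(2/3)^\gamma}\;t\le t .
$$
Since $u_0$ is bounded, $u_0\le3Lk_n$ for some $n$. Applying \eqref{eq:step} with $k=k_n,k_{n-1},\dots,k_0$ in turn, we get $u(t)\le2Lk_0=2L\kappa K(t)$. The same bound holds for $-u$, which proves \eqref{eq:smoothing}.
\end{proof}

\begin{remark}
The implication \eqref{eq:step} does not use the sign of $\gamma$. If $\Lambda_p(z)$ is a multiple of $z^{-p/N}$ and $\gamma<0$, then $\Theta(k)$ is a multiple of $k^{|\gamma|}$. The times $b\,\Theta(k)$ are then summable along the \emph{decreasing} levels $(2/3)^jk$, so every global solution vanishes in finite time. For $r=1$ this is the range $q(p-1)<(N-p)/N$ in which \cite{SZ} proves extinction of exhaustion solutions on the graphs of Example~\ref{ex:Cayley}.
\end{remark}

\subsection{Propagation of Mass}

\begin{proof}[Proof of Theorem~\ref{thm:propagation}]
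Here $C$ denotes constants depending only on $p,q,N$. By Lemma~\ref{lem:energy}, $u\ge0$ and $\|u(t)\|_{\ell^1(V)}\le M=\|u_0\|_{\ell^1(V)}$. Let $\theta=\delta/(p-1)$, so that $0<\theta<q$ and $(q-\theta)(p-1)=1$. Put
$$
J=\sum_{x,y\in V}|\nabla_{xy}u^q|^{p-1}\omega_{xy},\qquad
H=\sum_{x,y\in V}(\nabla_{xy}u^q)^{p-1}\,\nabla_{xy}u^\theta\,\omega_{xy}.
$$
The mean value theorem for $z\mapsto z^{q/\theta}$ gives
$$
|\nabla_{xy}u^q|^{p-1}\le C\,\bigl(u(x)+u(y)\bigr)\,|\nabla_{xy}u^\theta|^{p-1}.
$$
Let $A>0$. We use this bound on the edges where $|\nabla_{xy}u^\theta|\le A$. The other edges contribute at most $H/A$ to $J$. Thus
\begin{equation}\label{eq:J}
J\le H/A+CA^{p-1}M .
\end{equation}
Let $0<2s\le t$. Integrate \eqref{eq:energy} over $[s,2s]$ with $\lambda=1+\theta$ and constant $h$, and let $h\downarrow0$. Fatou's lemma and Theorem~\ref{thm:smoothing} give
$$
\int_s^{2s}H\,d\tau\le2\sum_{x\in V}u(x,s)^{1+\theta}\mu(x)\le CK(s)^\theta M .
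$$
With $A=(K(s)^\theta/s)^{1/p}$ in \eqref{eq:J}, we obtain $\int_s^{2s}J\,d\tau\le CM\rho(s)$. By \eqref{eq:Theta}, $K(s)\le(t/s)^{1/\gamma}K(t)$, and hence $\rho(s)\le(s/t)^{1/(N\delta+p)}\rho(t)$. Summation over $s=2^{-j}t$, $j\ge1$, shows that
$$
\int_0^tJ\,d\tau\le CM\rho(t).
$$

Finally, let $\zeta(x)=\min\{1,(2-2d(x,x_0)/R)_+\}$. Then $\mathbf 1_{B_{R/2}}\le\zeta\le\mathbf 1_{B_R}$, and $|\nabla_{xy}\zeta|\le2/R$ on edges. By \eqref{eq:Green},
$$
\frac d{d\tau}\sum_{x\in V}\zeta u\,\mu\ge-\frac JR ,
$$
and integration over $[0,t]$ proves \eqref{eq:propagation}.
\end{proof}

\end{document}
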